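# Functor Categories of Thomason and Quillen Model Categories

Claude

*Autonomous unpublished manuscript*

Grothendieck asked for a notion of model category which passes from a category $\mathcal C$ to its functor categories $\mathcal C^{K}$. Thomason's answer was written up by Weibel [W, 7.2]. If $\mathcal C$ is a Thomason model category then so is $\mathcal C^K$, provided that

1. $\mathcal C$ is complete,
2. $\mathcal C$ is right enriched over finite simplicial sets, and
3. products and towers in $\mathcal C$ preserve fibrations and trivial fibrations.

In this paper we decide which of these hypotheses are needed, and whether Quillen's axioms had to be given up at all. Weak equivalences of functors are always pointwise.

We first show that completeness alone suffices (sections 1–3, theorem 3.1). If $\mathcal C$ is also cocomplete, even the functoriality of factorizations may be dropped from both hypothesis and conclusion. Completeness itself cannot be dropped: without it the theorem fails already for $K=\mathbb Z/2$ (theorem 3.2).

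We then show that the theorem is false for Quillen's axioms (sections 4–6, theorem 6.2). *There is a complete and cocomplete proper Quillen model category $\mathcal M$, with functorial factorizations, such that $\mathcal M^K$ has no Quillen model structure at all whenever $K$ has a non-identity automorphism.* On the other hand, a Quillen structure always exists when the liftings, as well as the factorizations, can be chosen naturally (proposition 3.3).

Quillen structures on $\mathcal M^K$ were known when $K$ is a Reedy category or $\mathcal M$ is cofibrantly generated [Hi], and when $\mathcal M$ is accessible [HKRS] [GKR]. Dwyer and Spaliński [DS, p. 121] thought a natural one unlikely in general, but I know of no earlier example in which every such structure is ruled out. Chachólski and Scherer [CS], Cisinski [C] and Rădulescu-Banu [RB] found weaker notions which pass to functor categories, without a lifting axiom on $\mathcal C^K$. The resolution in section 2 is essentially theirs, and the idea goes back to Anderson [A]. What we add there is a relative form together with its lifting property; compare Shulman's enriched cobar construction [Sh]. The main new construction is that of sections 4–6.

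## §1 Lifting Properties

Following [W, 3.1], a *basic model category* is a category with initial and terminal objects, and subcategories of cofibrations, fibrations and weak equivalences, satisfying these axioms.

- **(TM0)** Isomorphisms belong to all three subcategories.
- **(TM1)** Pushouts along cofibrations exist. Cofibrations and trivial cofibrations are stable under pushout, and weak equivalences are stable under pushout along cofibrations. The dual statements hold for fibrations.
- **(TM2), (TM3)** Weak equivalences satisfy two-out-of-three and are closed under retracts.
- **(TM4)** A cofibration lifts against a fibration if either is a weak equivalence.
- **(CM5)** Every map factors as a cofibration followed by a weak equivalence, and as a weak equivalence followed by a fibration.

It is a *Thomason model category* if both factorizations can be made functorial. By a *Quillen model category* we mean a closed one, with finite limits and colimits. A proper Quillen model category is a basic model category.

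In either setting, let $\mathcal F$ be the class of maps with the right lifting property for all trivial cofibrations, and $\mathcal T$ the class with this property for all cofibrations. Both are closed under composition, pullbacks, products and limits of towers. Every fibration is in $\mathcal F$.

**Lemma 1.1.** *In a basic or Quillen model category, $\mathcal T$ consists of the weak equivalences in $\mathcal F$.*

*Proof:* Let $p\colon X\to Y$ be a weak equivalence in $\mathcal F$, and consider a lifting problem against a cofibration $A\to B$. Factor $X\sqcup_AB\to Y$ as a cofibration into $D$ followed by a weak equivalence. Then $X\to D$ is a trivial cofibration, so it has a retraction over $Y$. The composite $B\to D\to X$ solves the problem.

Conversely, let $p\in\mathcal T$; clearly $p\in\mathcal F$. Write $p=wi$, with $i$ a cofibration and $w$ a weak equivalence, and choose $r$ with $ri=1$ and $pr=w$. Since $w(ir)=w$, the map $ir$ is a weak equivalence. Hence so is its retract $i$, and so is $p$. $\square$

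The next lemma is a form of Brown's lemma [Br].

**Lemma 1.2.** *Suppose also that pullbacks exist. If $w\colon X\to X'$ is a weak equivalence over $Y$, and $X\to Y$ and $X'\to Y$ are in $\mathcal F$, then the pullback of $w$ along any $Y'\to Y$ is a weak equivalence.*

*Proof:* Factor $(1,w)\colon X\to X\times_YX'$ as a weak equivalence $X\to P$ followed by a fibration. Both projections from $P$ are weak equivalences in $\mathcal F$, so they lie in $\mathcal T$ and remain there after pullback. The map $X\to P$ remains a section of the first projection. Now use two-out-of-three. $\square$

**Lemma 1.3.** *A basic model category with pullbacks remains one when its fibrations are replaced by $\mathcal F$.*

*Proof:* By 1.1, we need only check that the pullback of a weak equivalence $Y'\to Y$ along a map $X\to Y$ in $\mathcal F$ is a weak equivalence. Factor $X\to Y$ as a weak equivalence followed by a fibration $X'\to Y$. Then $X\times_YY'\to X'\times_YY'$ is a weak equivalence by 1.2, and $X'\times_YY'\to X'$ is one by (TM1). Now use two-out-of-three. $\square$

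## §2 Resolutions of Functors

**Proposition 2.1.** *Let $\mathcal C$ be a complete basic or Quillen model category, and $K$ a small category. Every map $F\to G$ in $\mathcal C^K$ factors as a weak equivalence $F\to H$ followed by a map $H\to G$ which is pointwise in $\mathcal F$ and has the right lifting property for all pointwise trivial cofibrations. This factorization is functorial if those of $\mathcal C$ are.*

*Proof:* Let $\mathbf D$ be the category of chains $\sigma=(\sigma_0\to\cdots\to\sigma_n)$ in $K$, identities allowed. It has one morphism from $\sigma$ to its face $\sigma|I$ for each nonempty $I\subseteq\{0,\dots,n\}$. The first vertex gives a functor $\pi\colon\mathbf D\to K$.

We construct a factorization $F\pi\to X\to G\pi$ by induction on $n$. Put
$$M(\sigma)=G(\sigma_0)\times_{\lim G\pi(\sigma|I)}\lim X(\sigma|I),$$
where $I$ runs over the proper nonempty subsets. Define $X(\sigma)$ by factoring $F(\sigma_0)\to M(\sigma)$ as a weak equivalence followed by a fibration. Writing $\pi_*$ for right Kan extension, set
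$$H=G\times_{\pi_*(G\pi)}\pi_*X .$$
This gives a factorization $F\to H\to G$, which is functorial if the factorizations used are.

Let $A\to B$ be a pointwise trivial cofibration. By adjunction, to lift it against $H\to G$ it suffices to lift $A\pi\to B\pi$ against $X\to G\pi$. This is done by induction on $n$, lifting $A(\sigma_0)\to B(\sigma_0)$ against $X(\sigma)\to M(\sigma)$.

Now fix an object $k$. We use semisimplicial sets, which have faces but no degeneracies. Let $S$ be the one whose $n$-simplices are the chains $k\to\sigma_0\to\cdots\to\sigma_n$, and attach to such a simplex the object $X(\sigma)\times_{G(\sigma_0)}G(k)$. For any $T\to S$, let $X[T]$ be the limit of these objects in $\mathcal C/G(k)$, taken over the simplices of $T$.

Then $X[S]=H(k)$ and $X[\emptyset]=G(k)$, and $X[-]$ turns colimits into limits. For any simplex $\Delta^n\to S$, the map $X[\Delta^n]\to X[\partial\Delta^n]$ is a pullback of $X(\sigma)\to M(\sigma)$. Attaching simplices one dimension at a time, we find that
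$$X[T]\to X[T']\ \text{ is in }\mathcal F\text{ whenever }T'\subseteq T.\tag{a}$$
In particular $H(k)\to G(k)$ is in $\mathcal F$. Taking $k=\sigma_0$, so is each $X(\sigma)\to G(\sigma_0)$.

The map $X(\sigma)\to X(\sigma_0)$ is a weak equivalence, because both objects receive compatible weak equivalences from $F(\sigma_0)$. So 1.2 shows that
$$X[\Delta^n]\to X[\text{first vertex}]\ \text{ is a weak equivalence.}\tag{b}$$

Let $CT$ be the cone on $T$, whose apex $v$ is the first vertex of each new simplex. We claim that, for any map $CT\to S$,
$$X[CT]\to X[v]\ \text{ is in }\mathcal T.\tag{c}$$
The cone is built from $v$ by attaching copies of $C\Delta^n=\Delta^{n+1}$ along $C\partial\Delta^n$. It therefore suffices to show that each $X[C\Delta^n]\to X[C\partial\Delta^n]$ is in $\mathcal T$. By induction on $n$, we may assume (c) for $T=\partial\Delta^n$. The map in question is then a weak equivalence by (b), and it is in $\mathcal F$ by (a). This proves (c).

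Let $e$ be the vertex $(k=k)$ of $S$. Prefixing $e$ to chains defines a retraction $CS\to S$, which we use to form $X[CS]$. Regard $e$ as a vertex of the base of the cone. By (c) and two-out-of-three, $X[CS]\to X[C\{e\}]$ is a weak equivalence. The map $X[C\{e\}]\to X[e]$ is a face map $X(k=k)\to X(k)$ under $F(k)$, so it is a weak equivalence too. Thus $X[CS]\to X[e]$ is a weak equivalence, and so is its retract $X[S]\to X[e]$.

Finally, the composite $F(k)\to H(k)=X[S]\to X[e]=X(k)$ is the weak equivalence chosen at the start. Hence $F(k)\to H(k)$ is a weak equivalence. $\square$

**Remark 2.2.** Suppose that $G$ is pointwise fibrant, and that products and towers preserve fibrations in the sense of [W, 7.1]. The induction proving (a) then shows that each $X[T]\to G(k)$ is an actual fibration, since the objects $X[\partial\Delta^n]$ are inductively fibrant. So $H\to G$ is a pointwise fibration.

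## §3 Functor Categories

Give $\mathcal C^K$ the pointwise cofibrations and weak equivalences. Call a map a *fibration* if it is pointwise in $\mathcal F$ and has the right lifting property for the trivial cofibrations of $\mathcal C^K$.

**Theorem 3.1.** *Let $K$ be a small category.*

*(a) If $\mathcal C$ is a complete Thomason model category, then so is $\mathcal C^K$.*

*(b) If moreover products and towers preserve fibrations in $\mathcal C$, one may replace "pointwise in $\mathcal F$" by "a pointwise fibration." This is the global structure of* [W, 6.1].

*(c) If $\mathcal C$ is a complete and cocomplete basic model category, then $\mathcal C^K$ has a basic model structure.*

*Proof:* (a) By 1.3 we may assume that the fibrations of $\mathcal C$ are the maps in $\mathcal F$. Axioms (TM0)–(TM3) hold pointwise, and the lifting property is stable under composition and pullback. The first functorial factorization is applied pointwise, and the second is 2.1. Half of (TM4) holds by definition. The other half follows from the first paragraph of the proof of 1.1, applied in $\mathcal C^K$; this is the argument of [W, 6.2].

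(b) Only the second factorization needs attention, and we use the reduction of [W, 6.4]. Choose functorially a weak equivalence $G\to G'$ with $G'$ pointwise fibrant. Factor $F\to G'$ through $H'$ using 2.1 and 2.2, and put $H=H'\times_{G'}G$. Then $H\to G$ is a fibration of the required kind, and $F\to H$ is a weak equivalence by (TM1) and (TM2).

(c) Apply 1.3 and then its dual. We may thus assume that both the fibrations and the cofibrations of $\mathcal C$ are characterized by their lifting properties. The two factorizations in $\mathcal C^K$ are then given by 2.1 and its dual. The other axioms follow as in (a). $\square$

Dually, $\mathcal C^K$ has a Thomason model structure whenever $\mathcal C$ is a cocomplete Thomason model category.

The proof of (a) uses only limits of size at most $\max(|K|,\aleph_0)$, where $|K|$ is the number of morphisms. In particular, countable limits suffice for finite $K$. Finite limits do not.

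**Theorem 3.2.** *There is a Thomason model category $\mathcal C$ with all finite limits and colimits such that $\mathcal C^{\mathbb Z/2}$ has no basic model structure with the pointwise weak equivalences.*

*Proof:* Let $\mathcal C$ be the category of finite modules over $R=\mathbb F_2[d]/(d^2)$, with its stable model structure [Ho, §2.2]. Cofibrations are injections, fibrations are surjections, and weak equivalences are the maps inducing isomorphisms on $\ker d/\operatorname{im}d$. It is proper, since all objects are fibrant and cofibrant. Each module $V$ is naturally a quotient of the free module $R\otimes V$, and embeds in it by $x\mapsto d\otimes x+1\otimes dx$. This gives functorial factorizations.

An object $V$ of $\mathcal C^{\mathbb Z/2}$ carries a second differential $\delta=1+\sigma$ commuting with $d$, where $\sigma$ is the involution. Let $h(V)$ be the homology of $(V[[t]],\,d+t\delta)$. If $V$ is $d$-acyclic, then $t$ acts bijectively on the finitely generated $\mathbb F_2[[t]]$-module $h(V)$, so $h(V)=0$. Applying this to mapping cones, we see that $h$ inverts weak equivalences.

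Let $A$ have basis $a,b,c$, with $da=\delta b=c$ and all other differentials zero. The coordinate functions $a^*,b^*\colon A\to\mathbb F_2$ are morphisms, and $b^*$ is a weak equivalence. They send the cycle $b+ta$ to $t$ and $1$, respectively. So the endomorphism $a^*(b^*)^{-1}$ of $\mathbb F_2$ in the localization acts on $h(\mathbb F_2)=\mathbb F_2[[t]]$ as multiplication by $t$. Its powers are therefore distinct.

But for a basic model category, each Hom-set of the localization is a quotient of a Hom-set of the category itself [W, 5.8 and 5.13]. All Hom-sets of $\mathcal C^{\mathbb Z/2}$ are finite, a contradiction. $\square$

We now turn to Quillen's axioms. A *weak factorization system* $(\mathcal L,\mathcal R)$ consists of two classes of maps closed under retracts, such that $\mathcal L$ lifts against $\mathcal R$ and every map factors as a map in $\mathcal L$ followed by one in $\mathcal R$.

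A functorial factorization $f=Rf\circ Lf$ has *natural lifts* if each square from $Lf$ to $Rg$ has a chosen diagonal, naturally in $f$ and $g$. This holds for every algebraic weak factorization system [Ri]. The next argument is in the spirit of Cole's mixed model structures [Co].

**Proposition 3.3.** *Let $\mathcal M$ be a complete and cocomplete Quillen model category. Suppose that one of its two weak factorization systems has a functorial factorization with natural lifts. Then every $\mathcal M^K$ has a Quillen model structure with the pointwise weak equivalences.*

*Proof:* By duality we may suppose that the system is (trivial cofibrations, fibrations). Apply its factorization pointwise. Natural lifts assemble into natural transformations, so the retracts of the maps $Lf$ and $Rf$ form a weak factorization system $(\mathcal L,\mathcal R)$ on $\mathcal M^K$.

Take $\mathcal R$ as the fibrations. Take as cofibrations the maps lifting against the weak equivalences in $\mathcal R$, all of which are pointwise trivial fibrations. Maps in $\mathcal L$ are trivial cofibrations, and the retract argument gives the converse.

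By the dual of 2.1, every map is a cofibration followed by a weak equivalence. Factoring the latter by $(\mathcal L,\mathcal R)$ gives the remaining factorization. $\square$

## §4 Gluing Weak Factorization Systems

The rest of the paper shows that functorial factorizations alone are not enough in 3.3. We begin with the two ingredients of the example.

Let $\mathcal B$ and $\mathcal V$ be bicomplete (complete and cocomplete), and let $\Theta\colon\mathcal B\to\mathcal V$ be any functor. Write $\mathcal V/\Theta$ for the category of pairs $(Z,\,D\to\Theta Z)$. It is bicomplete. Colimits are formed componentwise, and
$$\lim(Z_i,D_i)=\bigl(\lim Z_i,\ \Theta(\lim Z_i)\times_{\lim\Theta Z_i}\lim D_i\bigr).\tag{4.0}$$
The dual statements hold for the category $\Theta/\mathcal V$ of pairs $(Z,\,\Theta Z\to D)$. The following is a special case of a standard construction for bifibrations [St].

**Lemma 4.1.** *Let $(\mathcal L,\mathcal R)$ and $(\mathcal L',\mathcal R')$ be weak factorization systems on $\mathcal B$ and $\mathcal V$. Call $(Z,D)\to(Z',D')$*

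- *a left map if $Z\to Z'$ is in $\mathcal L$ and $D\to D'$ is in $\mathcal L'$;*
- *a right map if $Z\to Z'$ is in $\mathcal R$ and $D\to\Theta Z\times_{\Theta Z'}D'$ is in $\mathcal R'$.*

*These classes form a weak factorization system on $\mathcal V/\Theta$. Any diagonal of the underlying lifting problem in $\mathcal B$ extends to a diagonal in $\mathcal V/\Theta$. The dual holds for $\Theta/\mathcal V$.*

*Proof:* Both classes are closed under retracts. Once a diagonal is chosen in $\mathcal B$, what remains is a lifting problem of $\mathcal L'$ against $\mathcal R'$. Once a factorization $Z\to E\to Z'$ is chosen in $\mathcal B$, it remains to factor $D\to\Theta E\times_{\Theta Z'}D'$ in $\mathcal V$. $\square$

Let $\mathcal N$ be the category of maps of sets $Z=(Z^{\rm pt}\to Z^{\rm c})$. We call the elements of $Z^{\rm pt}$ *points* and those of $Z^{\rm c}$ *components*. By 4.1, $\mathcal N$ has a weak factorization system whose left maps are the injections. Its right maps are those $Z\to B$ for which $Z^{\rm c}\to B^{\rm c}$ and $Z^{\rm pt}\to Z^{\rm c}\times_{B^{\rm c}}B^{\rm pt}$ are onto. We equip it with a deliberately wasteful factorization.

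**Definition 4.2.** Given $g\colon A\to B$ in $\mathcal N$, put $|g|=A^{\rm pt}\sqcup A^{\rm c}\sqcup B^{\rm pt}\sqcup B^{\rm c}$ and
$$J=\{(y,q): y\in B^{\rm pt},\ \emptyset\ne q\subseteq|g|\},\qquad \tilde J=\{(y,q,t):(y,q)\in J,\ t\in q\}.$$
These sets map to $B^{\rm c}$ by taking the component of $y$. Define $E_0(g)$ by
$$E_0(g)^{\rm c}=A^{\rm c}\sqcup B^{\rm c}\sqcup J,$$
$$E_0(g)^{\rm pt}=\Bigl(A^{\rm pt}\ \sqcup\ J\ \sqcup\ B^{\rm pt}\times_{B^{\rm c}}(A^{\rm c}\sqcup B^{\rm c}\sqcup\tilde J)\Bigr)\times\{0,1\}.$$
The three summands map to components by $A^{\rm pt}\to A^{\rm c}$, by the identity of $J$, and by the second projection (followed by $\tilde J\to J$). They map to $B^{\rm pt}$ by $g$, by $(y,q)\mapsto y$, and by the first projection. Include $A$ with last coordinate $0$.

Then $A\to E_0(g)\to B$ is a left map followed by a right map. It is functorial in $g$, using direct images of the subsets $q$.

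Let $\Gamma$ be a nontrivial group. Let $X_0$ be the $\Gamma$-object of $\mathcal N$ with one component $c$ and points $\{x\}\sqcup\Gamma$, where $x$ is fixed and $\Gamma$ acts on itself by translation. Let $X_1$ be any $\Gamma$-object of the form $X_0\sqcup X'$. Define $Y_1$ by
$$Y_1^{\rm c}=X_1^{\rm c},\qquad Y_1^{\rm pt}=X_1^{\rm c}\times\bigl(X_1^{\rm pt}\sqcup\{1,2,3\}\bigr),$$
with $1,2,3$ fixed. There is an evident $\Gamma$-injection $X_1\to Y_1$.

**Lemma 4.3.** *Let $g$ be a map of $\Gamma$-objects in $\mathcal N$, and $Z=E_0(g)$. Let $i\colon X_1\to Z$ and $p\colon Z\to Y_1$ be $\Gamma$-maps, with $i$ injective. Then there is a $\Gamma$-map $u_0\colon X_0\to Z$ with the following property. For every $\Gamma$-map $u\colon X_1\to Z$ extending $u_0$, there is a $\Gamma$-map $v\colon Z\to Y_1$ such that $vi=pu$, but no $\Gamma$-map $\theta\colon Z\to Z$ satisfies $\theta i=u$ and $p\theta=v$.*

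*Proof:* Since $i$ is injective, $\Gamma$ acts nontrivially on $Z$, and hence on $|g|$. Choose an orbit $q\subseteq|g|$ with more than one element. Let $y$ be the image of $i(x)$ in the target of $g$. Then $j=(y,q)$ is a fixed component of $Z$. Its only fixed points are $(j,0)$ and $(j,1)$, because no $t\in q$ is fixed. Let $u_0$ send $c$ to $j$, and all points to $(j,0)$.

Choose $m\in\{1,2,3\}$ which is not the second coordinate of $p(j,0)$ or of $p(j,1)$. Given $u$, define $v=pui^{-1}$ on the image of $i$. Send every other component to $c$, and every other point $z$ to $(v(\text{component of }z),\,m)$. This is a $\Gamma$-map with $vi=pu$.

Let $w$ be the point obtained from $i(x)$ by changing its coordinate in $\{0,1\}$. It is a fixed point of the component $i(c)$. As $i$ is injective and $x$ is the only fixed point of $X_0$, the point $w$ is not in the image of $i$. So $v(w)$ has second coordinate $m$. If $\theta i=u$, then $\theta(w)$ is a fixed point of the component $j$. Hence $p\theta(w)\neq v(w)$. $\square$

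## §5 A Tower of Categories

The category $\mathcal N$ has other factorizations which avoid the defect in 4.3. We now build a category over $\mathcal N$ in which the defect cannot be avoided.

Let $\mathbf{Set}_*$ denote the category of pointed sets. We call a one-point set *trivial* and write it as $*$. We assume global choice; alternatively, one may work inside a Grothendieck universe.

**Proposition 5.1.** *There exist a locally small bicomplete category $\mathcal A$ with a functorial weak factorization system $(\mathcal L,\mathcal R)$, a functor $N\colon\mathcal A\to\mathcal N$, and functors $\Phi_\beta,\Psi_\beta\colon\mathcal A\to\mathbf{Set}_*$ indexed by the ordinals, with the following properties.*

*(a) $N$ has a left adjoint $N_!$ and a right adjoint $N_*$, and the unit $1\to NN_!$ is an isomorphism.*

*(b) $\Phi_\beta$ preserves limits, inverts $\mathcal R$, and is trivial on the image of $N_*$. Dually, $\Psi_\beta$ preserves colimits, inverts $\mathcal L$, and is trivial on the image of $N_!$.*

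*(c) For each $Z$, the sets $\Phi_\beta Z$ and $\Psi_\beta Z$ are trivial for all large $\beta$.*

*(d) Suppose that $\Phi_\beta Z$ and $\Psi_\beta Z$ are trivial for all $\beta$, and that a group $\Gamma$ acts on $Z$. Then $NZ\cong E_0(g)$ as $\Gamma$-objects, for some map $g$ of $\Gamma$-objects in $\mathcal N$.*

The proof occupies the rest of this section.

**Construction 5.2.** We define bicomplete categories $\mathcal B_\alpha$, one for each ordinal $\alpha$. Each has a functorial weak factorization system, whose middle object we denote by $E_\alpha$, and a full subcategory $\mathcal S_\alpha$ closed under retracts. Each stage is specified by a set of parameters.

We start with $\mathcal B_0=\mathcal N$, the factorization 4.2, and $\mathcal S_0=\emptyset$.

The category $\mathcal B_{\beta+1}$ will be $\mathcal V/\Theta$ or $\Theta/\mathcal V$, with the structure given by 4.1. Here $\mathcal V$ is a category of pointed sets, possibly with a monoid action, and $\Theta\colon\mathcal B_\beta\to\mathcal V$ is trivial on $\mathcal S_\beta$.

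At a limit ordinal, $\mathcal B_\alpha$ is the inverse limit of the earlier categories. A map in it is left (or right) if all its truncations are.

Thus an object $Z$ of $\mathcal B_\alpha$ is an object $NZ$ of $\mathcal N$ together with a sequence of *coordinates* $D_\beta$, $\beta<\alpha$. We write $Z|\beta$ for its truncation to $\mathcal B_\beta$. Limits, colimits, factorizations and diagonals are all constructed one coordinate at a time, by (4.0) and 4.1. So they exist at limit ordinals too, and truncation preserves them.

We regard an object of $\mathcal S_\beta$ as an object of each later $\mathcal B_\alpha$ by giving it trivial further coordinates. The $\mathcal S_\alpha$ will increase with $\alpha$, and at limit ordinals we take their union. Since each $\Theta$ is trivial on the current $\mathcal S$, induction on $\alpha\ge\beta$ gives
$$\operatorname{Hom}(B,Z)=\operatorname{Hom}(B,Z|\beta),\qquad \operatorname{Hom}(Z,B)=\operatorname{Hom}(Z|\beta,B)\tag{$*$}$$
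for $B\in\mathcal S_\beta$ and $Z\in\mathcal B_\alpha$. A left or right map in $\mathcal S_\beta$ also remains one at all later stages.

Each successor step begins with an object $P$ of $\mathcal B_\beta$. Define
$$\Theta Z=\operatorname{Hom}(P,Z)\big/\{\text{maps factoring through an object of }\mathcal S_\beta\},$$
where the indicated maps are identified with an added base point. Write $[\theta]$ for the class of a map $\theta$. The step produces an object $\bar P$ of $\mathcal B_{\beta+1}$ lying over $P$, and $\mathcal S_{\beta+1}$ consists of $\mathcal S_\beta$ together with the retracts of $\bar P$.

There are three kinds of step. The functors $\Phi_\beta$ and $\Psi_\beta$ are trivial unless defined below.

**Left step 5.3.** Here $P$ is arbitrary. Put $\mathcal B_{\beta+1}=\Theta/\mathbf{Set}_*$, using the system (all maps, isomorphisms) on $\mathbf{Set}_*$. The new coordinate of the middle object of a factorization is that of the target.

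Let $\bar P=(P,\,1_{\Theta P})$, so that $\operatorname{Hom}(\bar P,Z)=\operatorname{Hom}(P,Z|\beta)$. Let $\Phi_\beta$ be the new coordinate. It preserves limits and inverts right maps.

**Right step 5.4.** Again $P$ is arbitrary. Put $\mathcal B_{\beta+1}=\mathbf{Set}_*/\Theta$, using the system (isomorphisms, all maps). The new coordinate of the middle object is that of the source.

Let $\bar P=(P,\,1_{\Theta P})$, so that $\operatorname{Hom}(Z,\bar P)=\operatorname{Hom}(Z|\beta,P)$. Let $\Psi_\beta$ be the new coordinate. It preserves colimits and inverts left maps.

**Factorization step 5.5.** Here we are given an arrow $g$ of $\mathcal S_\beta$. Write $E=E_\beta$ and take $P=E(g)$. Let $\operatorname{End}(g)$ denote the endomorphisms of $g$ in the arrow category, and put
$$\Lambda=\bigl(\operatorname{End}(g)\times\{0\}\bigr)\ \sqcup\ \bigl(\operatorname{End}(P)\times\{1,2,\dots\}\bigr).$$
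Call the second coordinate the *degree*, and set $|(a,0)|=Ea$ and $|(\theta,n)|=\theta$. Make $\Lambda$ a monoid by $(a,0)(b,0)=(ab,0)$, and by $\lambda\mu=(|\lambda||\mu|,\deg\lambda+\deg\mu)$ in all other cases. Let $\mathcal V$ be the category of pointed right $\Lambda$-sets. Then $\Theta$ takes values in $\mathcal V$, with $\lambda$ acting by precomposition with $|\lambda|$.

Call $W\in\mathcal V$ *graded* if its elements other than $*$ have degrees in $\{0,1,\dots\}$ such that $\deg(w\lambda)=\deg w+\deg\lambda$ whenever $w\lambda\neq*$.

For $T\in\mathcal V$ and $m=0,1$, let $T\langle m\rangle$ consist of $*$ and the pairs $(t,n)$ with $t\neq*$ and $n\ge m$. The action is $(t,n)\lambda=(t\lambda,\,n+\deg\lambda)$, where $(*,n)$ is read as $*$. This object is graded. Every map from a graded object to $T$ factors through the projection $T\langle0\rangle\to T$.

Let $\mathcal R'$ be the class of maps with the right lifting property for all $*\to W$ with $W$ graded. Thus $D\to T$ is in $\mathcal R'$ exactly when $T\langle0\rangle\to T$ lifts to $D$. Let $\mathcal L'$ be the class of maps lifting against $\mathcal R'$. It contains $D\to D\vee W$ for graded $W$. The factorizations $D\to D\vee T\langle0\rangle\to T$ show that $(\mathcal L',\mathcal R')$ is a weak factorization system. We use it to form $\mathcal B_{\beta+1}=\mathcal V/\Theta$.

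We choose the functorial factorization on $\mathcal B_{\beta+1}$ as follows. Given $f\colon(Z,D)\to(Z',D')$, put
$$T=\Theta E(f|\beta)\times_{\Theta Z'}D'.$$
For a map of arrows $a\colon g\to f|\beta$, the composite $P\to E(f|\beta)\to Z'$ factors through the target of $g$, which is in $\mathcal S_\beta$. So $t_a=([Ea],*)$ is an element of $T$. Define
$$W(f)=T\langle1\rangle\ \sqcup\ \{a\colon g\to f|\beta\ :\ [Ea]\neq*\},$$
with the elements $a$ in degree $0$. Extend the action on $T\langle1\rangle$ by
$$a\cdot(b,0)=ab,\qquad a\cdot\lambda=(t_a\lambda,\,\deg\lambda)\quad\text{if }\deg\lambda>0,$$
reading any $a$ with $[Ea]=*$ as $*$. Then $W(f)$ is a graded object, functorial in $f$. It maps naturally to $T$ by $a\mapsto t_a$ and $(t,n)\mapsto t$. We use the factorization
$$D\to D\vee W(f)\to T .$$
The first map is in $\mathcal L'$. The second is in $\mathcal R'$, because $(t,n)\mapsto(t,n+1)$ lifts $T\langle0\rangle\to T$. Finally, put $\bar P=E_{\beta+1}(g)=(P,W(g))$.

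All three steps have the following property:

$(**)$ *If $f$ is an arrow of $\mathcal S_\beta$ and $E_\beta(f)\in\mathcal S_\beta$, then the new coordinate of $E_{\beta+1}(f)$ is trivial.*

This is clear for 5.3 and 5.4. In 5.5, $T$ and all the classes $[Ea]$ are trivial for such an $f$.

**Schedule 5.6.** There are three kinds of task, carried out at stage $\beta$ as follows.

1. *A colimit or limit of a small diagram in some $\mathcal S_\alpha$, $\alpha\le\beta$.* Let $P$ be its colimit in $\mathcal B_\beta$ and take a left step, or let $P$ be its limit and take a right step.
2. *A value $N_!n$ or $N_*n$, for $n\in\mathcal N$.* For $N_!n$, let $P\in\mathcal B_\beta$ lie over $n$ with each coordinate initial among the possible choices, so that $\operatorname{Hom}(P,Z)=\operatorname{Hom}(n,NZ)$. Take a left step. For $N_*n$, use terminal coordinates and take a right step.
3. *A factorization of an arrow $g$ of some $\mathcal S_\alpha$, $\alpha\le\beta$.* Take the step 5.5.

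Each task is coded by a set. Using global choice, list all sets in an ordinal-indexed sequence in which each set occurs unboundedly often. At stage $\beta$, carry out the $\beta$-th entry if it is a task available at that stage. Otherwise carry out the task $N_!\emptyset$.

*Proof of 5.1:* Let $\mathcal A=\bigcup_\alpha\mathcal S_\alpha$. It is locally small by $(*)$, and (c) holds by construction.

Every small diagram in $\mathcal A$ lies in some $\mathcal S_\alpha$, so its colimit task is carried out at some stage $\beta$. By 5.3 and $(*)$, the resulting $\bar P$ is a colimit in every later $\mathcal B_\gamma$, and hence in $\mathcal A$. Limits are dual.

In the same way, the second kind of task gives the adjoints in (a). The object $N_!n$ has trivial coordinate at every right step, and $N_*n$ has trivial coordinate at every left step. Together with 5.3 and 5.4, this gives (b), where $\mathcal L$ and $\mathcal R$ are the classes of maps all of whose truncations are left or right maps.

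These two classes are closed under retracts, and $\mathcal L$ lifts against $\mathcal R$ because $\mathcal S_\alpha$ is full in $\mathcal B_\alpha$. By the third kind of task and $(**)$, the factorization of each arrow of $\mathcal A$ lies in $\mathcal S_\alpha$ for large $\alpha$, and is then independent of $\alpha$. So $(\mathcal L,\mathcal R)$ is a functorial weak factorization system on $\mathcal A$.

We prove (d) for $Z\in\mathcal S_\alpha$ by induction on $\alpha$. It suffices to treat a retract $Z$ of $\bar P$ which is not in $\mathcal S_\beta$.

In a left or right step, the new coordinate of $Z$ is isomorphic to $\Theta(Z|\beta)$, since this holds for $\bar P$. If it were trivial, the retraction $P\to Z|\beta$ would factor through $\mathcal S_\beta$, and $Z$ would lie in $\mathcal S_\beta$. So $\Phi_\beta Z$ or $\Psi_\beta Z$ is nontrivial, and (d) is vacuous.

Now consider a factorization step, and put $W=W(g)$. In this case $T=\Theta P$. The $\Lambda$-set $W$ is generated by the element $\iota=1_g$, and only its base point lies over the base point of $\Theta P$. For an endomorphism $s$ of $\bar P$, the element $s(\iota)$ lies over $[s|\beta]$.

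An action of $\Gamma$ on $Z$ gives endomorphisms $s_\gamma$ of $\bar P$ with $s_\gamma s_\delta=s_{\gamma\delta}$, where $s_1$ is the idempotent defining $Z$. Suppose that some $s_\gamma(\iota)=*$. Then $s_\gamma$ is trivial on $W$, and $s_\gamma|\beta$ factors through $\mathcal S_\beta$. The same then holds for $s_1=s_\gamma s_{\gamma^{-1}}$, which forces $Z\in\mathcal S_\beta$.

Hence $s_\gamma(\iota)=\iota\lambda_\gamma\neq*$ for all $\gamma$, with $\lambda_\gamma\in\Lambda$. Since $s_{\gamma\delta}(\iota)=\iota\lambda_\gamma\lambda_\delta$, the function $\gamma\mapsto\deg s_\gamma(\iota)$ is additive. It is nonnegative and $\Gamma$ is a group, so it is zero.

Thus $s_\gamma(\iota)$ is an element $a_\gamma$ of $\operatorname{End}(g)$. We have $a_\gamma a_\delta=a_{\gamma\delta}$, and $s_\gamma|\beta=Ea_\gamma$ because these two maps have the same nontrivial class in $\Theta P$. Applying $N$ gives $Ns_\gamma=E_0(Na_\gamma)$.

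Let $g_0$ be the retract of $Ng$ defined by the idempotent $Na_1$, with $\Gamma$ acting through the $Na_\gamma$. Functors preserve split idempotents, so $NZ\cong E_0(g_0)$ as $\Gamma$-objects. $\square$

## §6 Diagrams with No Quillen Model Structure

Keep the notation of 5.1, and put
$$\Phi Z=\bigvee_\beta\Phi_\beta Z\wedge\Phi_\beta Z,\qquad \Psi Z=\bigvee_\beta\Psi_\beta Z\wedge\Psi_\beta Z .$$
These are pointed sets by 5.1(c). The functor $\Phi$ inverts $\mathcal R$, and $\Psi$ inverts $\mathcal L$.

Let $\mathcal M$ be the category of triples
$$(Z,\ D\to\Phi Z,\ \Psi Z\to D'),$$
with $Z$ in $\mathcal A$ and $D,D'$ pointed sets. Call a map a *cofibration* if its $\mathcal A$-component is in $\mathcal L$, and a *fibration* if that component is in $\mathcal R$. Call it a *weak equivalence* if it is bijective on both $D$ and $D'$.

**Proposition 6.1.** *$\mathcal M$ is a locally small, bicomplete, proper Quillen model category with functorial factorizations. In particular, it is a Thomason model category.*

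*Proof:* The category $\mathcal M$ is obtained from $\mathcal A$ by two of the gluings of §4, so it is locally small and bicomplete. Weak equivalences clearly satisfy two-out-of-three and are closed under retracts.

Apply 4.1 twice, using (isomorphisms, all maps) on $\mathbf{Set}_*$. Since $\Psi$ inverts $\mathcal L$, the result is the functorial weak factorization system (trivial cofibrations, fibrations). Using (all maps, isomorphisms) instead, and the fact that $\Phi$ inverts $\mathcal R$, we obtain (cofibrations, trivial fibrations).

The functor $D$ preserves all pushouts. The functor $\Psi$ sends a pushout along a map in $\mathcal L$ to a square with two parallel isomorphisms, which is a pushout. By the dual of (4.0), $D'$ therefore preserves pushouts along cofibrations. So $\mathcal M$ is left proper. Right properness is dual. $\square$

**Theorem 6.2.** *Let $K$ be any small category with a non-identity automorphism. Then $\mathcal M^K$ has no Quillen model structure whose weak equivalences are the pointwise ones.*

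*Proof:* Choose an object $k$ with $\Gamma=\operatorname{Aut}(k)\neq1$. Identify $\mathcal A$ with the full subcategory of $\mathcal M$ consisting of the triples $(Z,*,*)$. Define
$$\rho\colon\mathcal A^K\to\mathcal N^\Gamma,\qquad \rho Z=NZ(k).$$
This functor has a left and a right adjoint, given by Kan extension along $\Gamma\to K$ followed by $N_!$ or $N_*$.

Let $X$ be the value of the left adjoint on the object $X_0$ of §4. Then $X_1=\rho X=\operatorname{End}(k)\times_\Gamma X_0$ has the form $X_0\sqcup X'$, where the unit is the inclusion of $X_0$. Form $Y_1$ as in §4, and let $Y$ be the value of the right adjoint on $Y_1$. Thus, for $Z$ in $\mathcal A^K$,
$$\operatorname{Hom}(X,Z)=\operatorname{Hom}_\Gamma(X_0,\rho Z),\qquad \operatorname{Hom}(Z,Y)=\operatorname{Hom}_\Gamma(\rho Z,Y_1).$$
Let $f\colon X\to Y$ correspond to the injection $X_1\to Y_1$. Like every map of $\mathcal A^K$, it is a weak equivalence in $\mathcal M^K$.

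Suppose that a model structure exists. Then $f=pi$, where $i\colon X\to Z$ is a trivial cofibration and $p\colon Z\to Y$ is a trivial fibration. Being weakly equivalent to $X$, the diagram $Z$ lies in $\mathcal A^K$. Put $Q=Z(k)$.

The map $p\times p$ is again a trivial fibration, and hence a pointwise weak equivalence. By (4.0), the $D$-coordinate of the square of $(Q,*,*)$ in $\mathcal M$ is the preimage of the base point under
$$\Phi(Q\times Q)\to\Phi Q\times\Phi Q .$$
The corresponding set for $Y(k)$ is trivial by 5.1(b), so this preimage is trivial. Now $\Phi_\beta(Q\times Q)=\Phi_\beta Q\times\Phi_\beta Q$. If $\Phi_\beta Q$ had an element $d\neq*$, then $(d,*)\wedge(*,d)$ would be a nontrivial element of the preimage. Hence $\Phi_\beta Q=*$ for all $\beta$.

Dually, $i\sqcup i$ is a pointwise weak equivalence, and $\Psi(X(k)\sqcup X(k))$ is trivial. So
$$\Psi Q\vee\Psi Q\to\Psi(Q\sqcup Q)$$
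is onto. Now $\Psi_\beta(Q\sqcup Q)=\Psi_\beta Q\vee\Psi_\beta Q$. If $\Psi_\beta Q$ had an element $d\neq *$, the smash product of its two copies would not be in the image. Hence $\Psi_\beta Q=*$ for all $\beta$.

By 5.1(d), $\rho Z\cong E_0(g)$ for some map $g$ of $\Gamma$-objects. Let $p_1\colon\rho Z\to Y_1$ correspond to $p$. Then $p_1\circ\rho i$ is the injection $X_1\to Y_1$, so $\rho i$ is injective and lemma 4.3 applies to $\rho i$ and $p_1$.

Let $U\colon X\to Z$ correspond to the map $u_0$ of that lemma, and put $u=\rho U$, which extends $u_0$. Let $V\colon Z\to Y$ correspond to the resulting map $v$. The equation $v\circ\rho i=p_1u$ says that $Vi=pU$.

The lifting axiom now gives $\theta\colon Z\to Z$ with $\theta i=U$ and $p\theta=V$. Then $\rho\theta$ is a $\Gamma$-map with $\rho\theta\circ\rho i=u$ and $p_1\circ\rho\theta=v$. This contradicts 4.3. $\square$

**Corollary 6.3.** *Let $K$ be a finite category in which every endomorphism is invertible. Then $\mathcal C^K$ has a Quillen model structure with the pointwise weak equivalences for every bicomplete Quillen model category $\mathcal C$ if and only if all automorphisms in $K$ are identities.*

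*Proof:* Necessity is 6.2. If all automorphisms are identities, then a skeleton of $K$ is a direct category, and the Reedy structure [Hi, Ch. 15] applies. $\square$

**Remark 6.4.** By 3.1, every $\mathcal M^K$ is a Thomason model category. So Thomason's axioms are inherited in cases where Quillen's are not, whatever cofibrations and fibrations one chooses. By 3.3, the two weak factorization systems of $\mathcal M$ are functorial, but neither underlies an algebraic one. We have not determined which general $K$ without automorphisms always give Quillen model categories.
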